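# Minimax density deconvolution in linear models with independent factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a latent density from $L$ linear combinations of $K$ independent factors, none of whose distributions is known. Repeated measurements, nested error components, permanent–transitory decompositions and network tomography all have this form. The rates available for the general model are upper bounds for particular estimators.

For ordinary smooth factors with indices larger than one, and under a derivative condition on the nuisance factors, we determine the minimax exponent for every loading matrix that satisfies the usual identification condition. It is given by a minimum cut and a finite rank computation. For generic loadings, for trees, and for factors of a common and sufficiently high smoothness, we make the exponent explicit and remove the derivative condition.

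## 1 Introduction

When the error distribution is known, the optimal rates in density deconvolution go back to Carroll and Hall (1988) and Fan (1991). Repeated measurements can replace this knowledge. Delaigle et al. (2008) treat symmetric errors. Without symmetry, Li and Vuong (1998) turned the identity of Kotlarski (1967) into an estimator. Comte and Kappus (2015) regularized it and obtained much faster rates, and Kurisu and Otsu (2022) and Chen and Zhang (2025) studied uniform rates. These results for non-symmetric errors are upper bounds. Capitao-Miniconi et al. (2024) prove a minimax theorem when the noise is essentially arbitrary, where the rate is logarithmic.

Two measurements of one variable form the smallest nontrivial instance of the model
$$Y=AX,$$
where $A$ is a known $L\times K$ matrix and $X$ has independent components with unknown laws. Identification is treated by Székely and Rao (2000) and, for network tomography, by Chen et al. (2007). The closest earlier work is Bonhomme and Robin (2010), who estimate up to $L(L+1)/2$ factor densities from second derivatives of the log characteristic function and derive rates. As Comte and Kappus point out, these rates are slow already for two measurements. Arellano and Bonhomme (2023) propose a matching estimator and prove its consistency.

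To our knowledge, two basic questions about this model have remained open. What is the best possible rate for a given factor? How much is lost because the other distributions are unknown?

We answer both for ordinary smooth factors. If the characteristic function of the target decays like $|t|^{-\beta_k}$, the optimal squared $L^2$-risk is, at the level of exponents,
$$n^{-(2\beta_k-1)/\kappa},\qquad 2d\le \kappa\le 2d+3 .$$
Here $d$ is a weighted minimum cut, $2d$ is the denominator when all other laws are known, and $\kappa$ is computed from $A$ and the smoothness indices by linear algebra.

For factors of common smoothness $\beta\ge5/2$, the loss $\kappa-2d$ is always $0$, $1$ or $3$, and all three values occur. For almost every overcomplete loading matrix it is $0$, with one exception. The exception is $K=L+1$, which is the model of repeated measurements.

Several tools are borrowed. Separating factors by directional derivatives is classical in characterization theory (Kagan et al., 1973). Our division lemma follows the minimum modulus argument of Malgrange (1956). The selection step is a median-of-means tournament in the spirit of Lugosi and Mendelson (2020).

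Section 2 defines the model, the exponent and two estimators. Section 3 gives the risk bounds and evaluates the exponent, and Section 4 contains examples. The proofs are in Section 5 and the Appendix.

## 2 Statistical model and estimation procedure

We observe $n$ independent copies of $Y=\sum_{l=1}^K a_lX_l\in\mathbb R^L$. The matrix $A=(a_1,\dots,a_K)$ is known and has rank $L$. The $X_l$ are independent, with densities $f_l$ and characteristic functions $\phi_l$. The target is $f_k$ for a fixed $k$. Write $\langle t\rangle=(1+t^2)^{1/2}$, and fix $\beta_1,\dots,\beta_K>1$ and $M>0$.

* **(A1)** The matrices $a_la_l^\top$ are linearly independent.
* **(A2)** $\mathbb E X$ lies in a known linear subspace on which $A$ is injective.
* **(A3)** $\mathbb E X_l^8\le M$ and $\phi_l=e^{h_l}$, where
$$h_l(t)=-\beta_l\log\langle t\rangle+i\mu_lt+r_l(t),$$
with $r_l(0)=0$, $\mu_l\in[-M,M]$ and $|r_l^{(j)}|\le M$ for $0\le j\le4$.

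(A1) is the identification condition of Bonhomme and Robin. It provides quadratic forms $q_l$ with $q_l(a_m)=1_{\{l=m\}}$. (A2) fixes the locations, for instance by centring the errors. It provides linear forms $m_l$ with $\mathbb E\,m_l(Y)=\mathbb EX_l$. (A3) is ordinary smoothness, with a phase at bounded distance from a linear function.

Let $\mathcal P$ be the class of all $h=(h_l)$ satisfying (A2) and (A3). Let $\mathcal P_J$ be the subclass in which also

* **(A4)** $|r_l^{(j)}(t)|\le M\langle t\rangle^{-j}$ for $j\le J$ and $l\ne k$.

This condition does not restrict the target. Shifted Gamma, Laplace and bilateral Gamma laws satisfy it for every $J$, with suitable $M$.

The characteristic function $\psi$ of $Y$ satisfies
$$\log\psi(u)=\sum_l h_l(a_l\cdot u),\qquad |\psi(u)|\asymp w(u):=\prod_l\langle a_l\cdot u\rangle^{-\beta_l}.$$
Constants in $\lesssim$ and $\asymp$ are uniform over the class and do not depend on $n$ or on the cutoff $T$ used below. Throughout, $n$ and $T$ are large. A function $g$ is *Hermitian* if $g(-t)=\overline{g(t)}$.

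### The exponent

A *flat* is a nonzero subspace $F=\bigcap_{l\in I}a_l^\perp$, where $I$ may be empty. A *line* is a flat of dimension one. Put
$$S(F)=\{l:a_l\not\perp F\},\qquad \beta(F)=\sum_{l\in S(F)}\beta_l,\qquad d=\min\{\beta(F):k\in S(F)\}.$$
Every flat is spanned by the lines it contains, so the minimum is attained on a line. Let $v$ be the vector on such a line with $a_k\cdot v=1$.

For each flat, fix $x_F\in F$ with $|x_F|=1/4$ and $c_l:=a_l\cdot x_F\neq0$ for all $l\in S(F)$. Split $S(F)$ into *classes*: $l$ and $m$ are in the same class if $a_l$ and $a_m$ are proportional as linear forms on $F$. A class $P$ and a multi-index $\alpha$ with $|\alpha|=j$ define a *relation of order $j$*. It acts on $g=(g_1,\dots,g_K)$ by
$$\rho g(t)=\sum_{l\in P}(a_l/c_l)^\alpha\, g_l(c_lt),\qquad\text{and}\qquad \operatorname{cost}(\rho):=2\beta(F)-\dim F+2j .$$
Informally, $T^{\operatorname{cost}(\rho)}$ observations reveal $\rho h$ at frequencies of order $T$. Kotlarski's identity uses relations of order one on a line, and Bonhomme and Robin use relations of order two.

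Let $\mathcal E$ be the integral domain of finite sums $\sum_m b_m\lambda_m^z$, with $b_m\in\mathbb R$ and $\lambda_m>0$. It acts on functions, with $\lambda^z$ acting as $g\mapsto g(\lambda\,\cdot)$. On even and on odd functions, $\rho$ acts through the vectors
$$\rho^+=\big(1_{\{l\in P\}}(a_l/c_l)^\alpha|c_l|^z\big)_l,\qquad \rho^-=\big(1_{\{l\in P\}}(a_l/c_l)^\alpha\operatorname{sgn}(c_l)|c_l|^z\big)_l .$$
A set of relations *determines* $k$ if, for each of the two signs, the $k$-th unit vector lies in the span of the $\rho^\pm$ over the fraction field of $\mathcal E$. This is a rank condition at a generic $z$, and it does not depend on the choice of $x_F$. Define
$$\tau=\min\{c:\text{ the relations of cost at most }c\text{ determine }k\},\qquad \boxed{\kappa=\max\{2d,\tau\}.}$$

Define $\bar\kappa$ in the same way as $\tau$, but using only lines, and charging $2\beta(F)$ instead of $2\beta(F)-1$ for order zero. By (A1), the relations of order two on $F$ determine every $l\in S(F)$. Hence orders above two are never needed, and
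$$2d\le\kappa\le\bar\kappa\le2d+3 .$$

Both estimators rest on the following lemma, which turns the rank condition into a stability estimate. Fix $s$ with $\max\{1,\beta_k-\frac12\}<s<\beta_k$.

**Lemma 2.1.** *Let $\mathcal R$ be a finite set of relations that determines $k$. There is $t_0\geq1$ with the following property. Put*
$$\Delta_T(g)^2=T^{2s}\int_0^{t_0}|g_k(t)|^2dt+\sum_{\rho\in\mathcal R}\int_1^T|\rho g(t)|^2\Big(\frac Tt\Big)^{2s}\frac{dt}t .$$
*If the $g_l$ are continuous and Hermitian, and $\sup_t|g_k(t)-i\mu t|\le M'$ for some real $\mu$, then*
$$\int_{-T}^T\langle t\rangle^{-2\beta_k}|g_k(t)|^2dt\lesssim T^{1-2\beta_k}\big(M'^2+\Delta_T(g)^2\big).$$

### An estimator using all flats

Fix $\epsilon\in(0,1)$ and put $T=n^{(1-\epsilon)/\kappa}$. Let $\hat\psi_1$ be the empirical characteristic function of the first half of the sample. Split the second half into $N=\lceil n^{\epsilon/2}\rceil$ blocks of equal size, discarding any remainder. For a real function $Z$, let $\operatorname{med}(Z)$ be the median of its block averages.

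With $\bar u=(a_k\cdot u)v$, define
$$Q_h(u)=\exp\sum_{l\ne k}\{h_l(a_l\cdot u)-h_l(a_l\cdot\bar u)\},\qquad \|Q\|_*^2=\int_{|u|\le T}w(\bar u)^2|Q(u)|^2du .$$
Then $\psi(u)=Q_h(u)\psi(\bar u)$, and $Q_h$ does not involve the target.

Let $\mathcal N\subset\mathcal P_J$ be a smallest $n^{-1/2}$-net for the means $\mathbb EX_l$ and the functions $h_l$, $l\ne k$, in the supremum norm on $[-n,n]$. For $\theta,\vartheta\in\mathcal N$ put, with $0/0=0$,
$$Z_{\theta,\vartheta}(y)=\frac{1}{\|Q_\vartheta-Q_\theta\|_*}\operatorname{Re}\int_{|u|\le T}\overline{\hat\psi_1(\bar u)(Q_\vartheta-Q_\theta)(u)}\,\big\{e^{iu\cdot y}-Q_\theta(u)e^{i\bar u\cdot y}\big\}du .$$
Let $\hat h$ minimize over $\mathcal N$ the criterion
$$\Gamma(\theta)=\max_{\vartheta\in\mathcal N}\operatorname{med}(Z_{\theta,\vartheta})+\sum_{l\ne k}|\mathbb E_\theta X_l-\operatorname{med}(m_l)| .$$
The estimator is
$$\hat f(x)=\frac1{2\pi}\int_{-T}^Te^{-itx}\hat\phi(t)\,dt,\qquad\hat\phi(t)=\hat\psi_1(tv)\exp\Big\{-\sum_{l\ne k}\hat h_l(t\,a_l\cdot v)\Big\}.$$

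### An estimator using only lines

Now put $T=(c_0n/\log n)^{1/\bar\kappa}$. Let $\mathcal R$ consist of the relations on lines that have order at most two and are charged at most $\bar\kappa$. For $\rho\in\mathcal R$, Taylor's formula gives
$$\rho h(t)=\begin{cases}\log\psi(tx_F),&j=0,\\[2pt] \displaystyle\int_0^t(t-x)^{j-1}(\partial^\alpha\log\psi)(x\,x_F)\,dx+p_\rho(t),&j=1,2.\end{cases}\tag{2.1}$$
Here $p_\rho$ is a polynomial of degree at most $j$. Its coefficients are linear in the means and variances of the factors. By (A1) and (A2), they are known linear functions of $\mathbb EY$ and $\operatorname{Cov}Y$. Likewise,
$$h_k(t)=it\,\mathbb EX_k+\int_0^t(t-x)\,(q_k(\partial)\log\psi)(xv)\,dx .\tag{2.2}$$

Let $\hat\rho$ and $\check h_k$ be the right-hand sides of (2.1) and (2.2), computed with the empirical characteristic function $\hat\psi$ and empirical moments. Let $\hat\Delta(\theta)$ be $\Delta_T$ with $g_k$ replaced by $\theta_k-\check h_k$ and $\rho g$ by $\rho\theta-\hat\rho$.

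Let $\tilde h$ minimize $\hat\Delta$, up to an error of $1$, over all continuous Hermitian $\theta$ such that
$$\sup_t|\theta_k(t)+\beta_k\log\langle t\rangle-i\mu t|\le M\quad\text{for some real }\mu .$$
This is a convex least squares problem. Put $\tilde f(x)=\frac1{2\pi}\int_{-T}^Te^{-itx+\tilde h_k(t)}dt$. If $\hat\psi$ vanishes on one of the segments used, put $\tilde f=0$.

## 3 Risk bounds and rates of convergence

### 3.1 Risk bounds

**Theorem 3.1.** *For every $J$ and all sufficiently large $M$,*
$$\inf_{f^*}\sup_{\mathcal P_J}\mathbb E\|f^*-f_k\|_2^2\gtrsim n^{-\frac{2\beta_k-1}{2d}}+\big(n\log^Ln\big)^{-\frac{2\beta_k-1}{\tau}}\ \ge\ \big(n\log^Ln\big)^{-\frac{2\beta_k-1}{\kappa}},$$
*where the infimum is over all estimators.*

**Theorem 3.2.** *Let $\epsilon\in(0,1)$ and $J\ge4(K+L+2)/\epsilon$. For every $M$,*
$$\sup_{\mathcal P_J}\mathbb E\|\hat f-f_k\|_2^2\lesssim n^{-(1-\epsilon)\frac{2\beta_k-1}{\kappa}} .$$

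**Theorem 3.3.** *For every $M$ and sufficiently small $c_0$,*
$$\sup_{\mathcal P}\mathbb E\|\tilde f-f_k\|_2^2\lesssim (\log n/n)^{\frac{2\beta_k-1}{\bar\kappa}} .$$

**Discussion.** Theorems 3.1 and 3.2 identify $(2\beta_k-1)/\kappa$ as the minimax exponent, up to an error $O(1/J)$, for every $A$ satisfying (A1) and all $\beta_l>1$.

The first term in Theorem 3.1 is proved with the nuisance laws held fixed. It is attained by $\hat f$ with $T=n^{1/(2d)}$ and the true $h_l$ in place of $\hat h_l$. Thus $\kappa-2d$ measures the loss from not knowing these laws.

Theorem 3.3 does not use (A4). Since $\mathcal P_J\subset\mathcal P$, it is optimal up to logarithms whenever $\bar\kappa=\kappa$. When $\bar\kappa>\kappa$, our results only bracket the exponent over the larger class $\mathcal P$. Both estimators use the parameters of the class, and $\hat f$ is a theoretical construction.

### 3.2 Rates of convergence

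**Theorem 3.4.** *In each of the following cases $\bar\kappa=\kappa$. Hence, for large $M$, the minimax risk over $\mathcal P$ is $n^{-(2\beta_k-1)/\kappa}$ up to logarithmic factors.*

**Case I: Arbitrary loadings, common smoothness.** *If (A1) holds and all $\beta_l$ equal $\beta\ge5/2$, then*
$$\kappa\in\{2d,\ 2d+1,\ 2d+3\}.$$

**Case II: Generic loadings.** *Let all $\beta_l$ equal $\beta>1$, and let $L+2\le K\le L(L+1)/2$. For Lebesgue-almost every $A$,*
$$\kappa=2d=2\beta(K-L+1).$$

**Case III: Trees.** *Consider a tree whose inner nodes have degree at least three. Call the nodes of degree one terminals, and take one of them as the root. Attach a factor with $\beta_l\ge3/2$ to each edge, and observe the sums along the paths from the root to the other terminals.*

*Give edge $l$ the weight $\beta_l$. Then $d$ is the least weight of a path between two terminals through the edge $k$. Let $b_x$ be the least weight of a path between two terminals through the inner node $x$, and put $b_x=0$ for terminals. If the edge $k$ has endpoints $x$ and $y$, then*
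$$\kappa=\max\{2d,\ 2b_x+1,\ 2b_y+1\}.$$

#### Comparison to earlier results

The model $Y=(X+\varepsilon_1,X+\varepsilon_2)$ is the tree with three edges. The table lists the denominators of the exponents for $\beta_X,\beta_\varepsilon\ge3/2$. The first two rows are taken from Comte and Kappus, whose moment index $p$ is sent to infinity. Their side conditions differ from (A3), so the table compares exponents only.

| | target $f_X$ | target $f_\varepsilon$ |
|---|---|---|
| Li and Vuong | $4\beta_X+6\beta_\varepsilon+4$ | $6\beta_X+6\beta_\varepsilon+4$ |
| Comte and Kappus | $2\beta_X+2\beta_\varepsilon+1$ | $2\beta_X+2\beta_\varepsilon+1$ |
| Case III | $2\beta_\varepsilon+\max\{2\beta_X,\,2(\beta_X\wedge\beta_\varepsilon)+1\}$ | $2\beta_\varepsilon+2(\beta_X\wedge\beta_\varepsilon)+1$ |

The limiting exponents of Comte and Kappus equal the minimax ones exactly when $\beta_X\le\beta_\varepsilon$. In that range, the additional integral that they noticed in their variance bound reflects a loss which no estimator avoids.

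## 4 Some examples

**(i) Earnings dynamics.** Let $Y_t=\eta_1+\dots+\eta_t+\varepsilon_t$ for $t\le L$, with $\eta_L+\varepsilon_L$ counted as one factor. This is a tree. For $\beta_\eta,\beta_\varepsilon\ge3/2$ and periods far enough from both ends, both kinds of shock have $\kappa=2\beta_\eta+4\beta_\varepsilon+1$.

**(ii) One factor more than measurements.** A generic model with $K=L+1\ge3$ becomes the model of $L$ repeated measurements after a change of coordinates and a rescaling of the factors. For common $\beta\ge3/2$, Case III gives $\kappa=2d+1=4\beta+1$. By Case II, this is the only generic model with a loss.

**(iii) A loss of three.** Join two complete graphs on six vertices by four edges that form a cycle. Let $A$ be the oriented incidence matrix with one row deleted, and let $k$ be a joining edge. The lines correspond to minimal cuts, and the joining edges form the only cut with at most four edges. The signed indicator of their cycle lies in $\ker A$, so it annihilates $\rho^-$ for the relations of order zero and one on that line. For common $\beta\ge5/2$, the proof of Case I gives $\kappa=2d+3=8\beta+3$.

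**(iv) A flat that is not a line.** For two measurements with common $\beta\in(1,3/2)$, the plane gives $\kappa=6\beta-2$, whereas $\bar\kappa=4\beta+1$.

## 5 Proofs

### 5.1 Proof of Lemma 2.1

Write $\|g\|_\sigma^2=\int_0^\infty|g(t)|^2(T/t)^{2\sigma}dt/t$. An element of $\mathcal E$ need not be bounded below on a vertical line, so we divide on a strip.

**Lemma 5.1.** *Let $D\in\mathcal E\setminus\{0\}$, $\sigma\in\mathbb R$ and $r>0$. For bounded measurable $g$ with compact support in $(0,\infty)$,*
$$\|g\|_\sigma^2\lesssim\int_{\sigma-r}^{\sigma+r}\|Dg\|_x^2\,dx .$$

*Proof.* By scaling, assume $T=1$. The transform $g^\sharp(z)=\int g(t)t^{-z-1}dt$ is entire, and $(Dg)^\sharp(z)=D(z)g^\sharp(z)$.

Write $D=\sum b_m\lambda_m^z$ with distinct $\lambda_m$. Every vertical translate of $D$ belongs to the compact family $\{\sum b_m\zeta_m\lambda_m^z:|\zeta_m|=1\}$. No member of this family vanishes identically. So each member is bounded away from zero on some annulus centred at $\sigma$ inside $\{|z-\sigma|<r\}$, and the same annulus serves for nearby members. By compactness, finitely many annuli and one lower bound suffice.

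The sub-mean value inequality on these annuli gives, uniformly in $y$,
$$|g^\sharp(\sigma+iy)|^2\lesssim\iint_{|z-\sigma-iy|<r}|D(z)g^\sharp(z)|^2 .$$
Integrate over $y$ and apply Plancherel's theorem in the variable $\log t$. ∎

*Proof of Lemma 2.1.* Choose $\sigma$ with $\max\{1,\beta_k-\frac12\}<\sigma<s$. The real parts of the $g_l$ are even. Clearing denominators in the rank condition therefore gives
$$D\operatorname{Re}g_k=\sum_{\rho\in\mathcal R}C_\rho\operatorname{Re}(\rho g),\qquad D,C_\rho\in\mathcal E,\quad D\ne0,$$
with $D$ and $C_\rho$ independent of $g$. The odd imaginary parts satisfy an identity of the same kind. After multiplying by a suitable $\lambda^z$, all dilations in both identities lie in some interval $[1/t_0,1]$.

Let $\bar g=g_k1_{[1,T]}$. The function $D\operatorname{Re}\bar g$ is supported in $[1,t_0T]$, and it is controlled on three intervals:

* On $[1,t_0]$ it involves only values of $g_k$ on $[0,t_0]$.
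* On $[t_0,T]$ it is given by the identity above, with all arguments in $[1,T]$.
* On $[T,t_0T]$ it is $O(M'+|\mu|T)$.

The same holds for the imaginary part. On $[1,t_0T]$ we have $(T/t)^x\lesssim(T/t)^s$ for $2\sigma-s\le x\le s$. Lemma 5.1 with $r=s-\sigma$ yields
$$\|\bar g\|_\sigma^2\lesssim\Delta_T(g)^2+M'^2+\mu^2T^2 .$$

It remains to remove $\mu$. Let $1/T\le a\le1/2$. On $[aT,2aT]$ we have $\mu^2a^2T^2\le2|g_k|^2+2M'^2$. Hence
$$a^{2-2\sigma}\mu^2T^2\lesssim\|\bar g\|_\sigma^2+a^{-2\sigma}M'^2,$$
with a constant independent of $a$. Since $\sigma>1$, a small fixed $a$ lets us absorb $\mu^2T^2$. Thus $\|\bar g\|_\sigma^2\lesssim\Delta_T(g)^2+M'^2$.

Finally, $2\sigma>2\beta_k-1$ gives $\int_1^Tt^{-2\beta_k}|g_k|^2dt\le T^{1-2\beta_k}\|\bar g\|_\sigma^2$. The integral over $[0,1]$ is at most $T^{-2s}\Delta_T(g)^2$. ∎

### 5.2 Proof of Theorem 3.1

**Step 1: Admissible perturbations.** Let $\gamma$ be the density proportional to $\langle x\rangle^{-J-10}$, so that $\gamma*\gamma\lesssim\gamma$. Its characteristic function $\phi_\gamma$ is real and has $J+8$ continuous, rapidly decreasing derivatives. Put
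$$\phi_l^0(t)=\langle t\rangle^{-\beta_l}\big(\tfrac34+\tfrac14\phi_\gamma(t)\big).$$
The first factor belongs to a symmetrized Gamma law, whose density is bounded and has exponential tails. Hence $\phi_l^0$ belongs to a centred density $f_l^0\asymp\gamma$.

Let $g_l$ be smooth Hermitian functions supported in $\{|t|\asymp T\}$, with each derivative, including that of order zero, bounded uniformly in $T$. The inverse Fourier transform of $\langle t\rangle^{-\beta_l}(e^{g_l}-1)$ is real and has zero integral and zero first moment. By integration by parts it is $O(T^{1-\beta_l}\gamma)$. Convolution with $\frac34\delta_0+\frac14\gamma$ preserves these properties.

Since $\beta_l>1$, it follows that $\phi_l^0e^{g_l}$ is the characteristic function of a centred density comparable to $\gamma$. For large $M$, the resulting model lies in $\mathcal P_J$ provided that $|g_l^{(j)}|\lesssim T^{-j}$ for $l\neq k$.

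Let $p_g$ be the corresponding density of $Y$, and put $G(u)=\sum g_l(a_l\cdot u)$. Let $\gamma_A$ be the image under $A$ of $\gamma^{\otimes K}$, and let $\Pi$ be the image of $(\frac34\delta_0+\frac14\gamma)^{\otimes K}$. Comparing the product measures gives $p_g\asymp\gamma_A$ and $\gamma_A*\Pi\lesssim\gamma_A$. Integrating over a unit ball in the fibre $\{Ax=y\}$ gives $\gamma_A(y)\gtrsim\langle y\rangle^{-K(J+10)}$.

For two perturbations $g$ and $\tilde g$ we have $p_g-p_{\tilde g}=q*\Pi$, where $q$ has Fourier transform $w\,(e^G-e^{\tilde G})$. By the Cauchy–Schwarz inequality,
$$(q*\Pi)^2\le\big((q^2/\gamma_A)*\Pi\big)(\gamma_A*\Pi).$$
Therefore $\chi^2(p_g,p_{\tilde g})\lesssim\int q^2/\gamma_A$. Plancherel's theorem and $|\partial^\alpha w|\lesssim w$ give
$$\chi^2(p_g,p_{\tilde g})\lesssim\sum_{|\alpha|\le K(J+10)}\int w^2\,\big|\partial^\alpha(e^G-e^{\tilde G})\big|^2du .\tag{5.1}$$

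We use Assouad's lemma in the following form (Tsybakov, 2009, Chapter 2). Suppose that hypotheses are indexed by $\{0,1\}^m$, that their squared distances are at least $\delta$ times the Hamming distance, and that $n\chi^2=O(1)$ for neighbours. Then the minimax risk is $\gtrsim m\delta$.

**Step 2: The term involving $d$.** Take a nonzero real $B\in C_c^\infty(0,1)$ and an integer $T\asymp n^{1/(2d)}$. Let $g_l=0$ for $l\ne k$, and
$$g_k(t)=\sum_{m=T}^{2T-1}\zeta_mB(|t|-m),\qquad\zeta_m\in\{0,1\}.$$
For neighbours that differ at $m$, the function $e^G-e^{\tilde G}$ has bounded derivatives and is supported in $\{m\le|a_k\cdot u|\le m+1\}$. By (5.1) and Lemma 6.1, $\chi^2\lesssim T^{-2d}$. Each differing coordinate contributes $\gtrsim T^{-2\beta_k}$ to the squared distance. The risk is therefore $\gtrsim T^{1-2\beta_k}$.

**Step 3: A perturbation annihilated by the cheap relations.** The relations of cost less than $\tau$ do not determine $k$. So, for one of the signs, there is $\Lambda\in\mathcal E^K$ with $\Lambda_k\neq0$ and $\rho^\pm\cdot\Lambda=0$ for all of them.

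Take a nonzero $B\in C_c^\infty(\mathbb R\setminus\{0\})$, real and even for the sign $+$, imaginary and odd for the sign $-$. Put $H_l=\Lambda_lB$. Then $\rho H=0$ whenever $\operatorname{cost}(\rho)<\tau$. Moreover $H_k\ne0$, because the support of the term with the smallest dilation extends beyond the supports of the others.

Let $\Phi(x)=\exp\{\sum_lH_l(a_l\cdot x)\}-1$. If $F$ is a flat or $F=\{0\}$, put $\omega(F)=2\beta(F)-\dim F$. Let $\nu(F)$ be the least integer $j\ge0$ with $\omega(F)+2j\ge\tau$.

We claim that all derivatives of $\Phi$ of order less than $\nu(F)$ vanish on $F$. Let $x\in F$ and $|\alpha|=j<\nu(F)$. Factors outside $S(F)$ do not contribute to $\partial^\alpha\sum_lH_l(a_l\cdot x)$, since $H_l$ vanishes near zero. For each class $P$ there is a $t$ with $a_l\cdot x=c_lt$ for all $l\in P$, and this class contributes
$$\sum_{l\in P}a_l^\alpha H_l^{(j)}(c_lt)=(\rho H)^{(j)}(t)=0 .$$
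This proves the claim. Note also that $\nu(\mathbb R^L)=0$: by (A1) the classes of $\mathbb R^L$ are singletons, so its relations of order zero determine $k$.

**Step 4: Its divergence.** We compare $g_l=H_l(\cdot/T)$ with $\tilde g=0$.

For $u\in\mathbb R^L$, choose $l_1,\dots,l_L$ successively, with $l_m$ minimizing $|a_l\cdot u|$ among the columns outside the span of the earlier ones. This divides $\mathbb R^L$ into finitely many regions. In each region the coordinates $y_m=a_{l_m}\cdot u$ satisfy $|y_1|\le\dots\le|y_L|$.

For $1\le m\le L+1$, put $F_m=\{y_1=\dots=y_{m-1}=0\}$, $\omega_m=\omega(F_m)$ and $\nu_m=\nu(F_m)$. Then $\omega_m-\omega_{m+1}>1$, and $0=\nu_1\le\dots\le\nu_{L+1}$. For $l\in S(F_m)$ we have $|a_l\cdot u|\ge|y_m|$, so
$$w(u)^2\le\prod_{m=1}^L\langle y_m\rangle^{\omega_{m+1}-\omega_m-1}.$$

Next apply Lemma 6.2 to $\partial^\alpha\Phi$, with orders $(\nu_m-|\alpha|)_+$. Compared with $\Phi$, at most $|\alpha|$ factors are lost, and the chain rule supplies $T^{-|\alpha|}$ in their place. Hence
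$$\big|\partial^\alpha\{\Phi(u/T)\}\big|\lesssim\prod_{m=1}^L\min\{1,\langle y_m\rangle/T\}^{\nu_{m+1}-\nu_m}.$$

Consider a dyadic box $R_m\le\langle y_m\rangle<2R_m$ with $1\le R_1\le\dots\le R_L$. Put $\bar R_m=R_m\wedge T$, $\bar R_0=1$ and $\bar R_{L+1}=T$. Up to a constant, the part of the region in this box contributes to (5.1) at most
$$\prod_{m=1}^LR_m^{\omega_{m+1}-\omega_m}\Big(\frac{\bar R_m}T\Big)^{2(\nu_{m+1}-\nu_m)}\le\prod_{m=1}^L\frac{\bar R_m}{R_m}\ \prod_{m=1}^{L+1}\Big(\frac{\bar R_m}{\bar R_{m-1}}\Big)^{-\omega_m-2\nu_m}\le T^{-\tau}\prod_{m=1}^L\frac{\bar R_m}{R_m}.$$
Summing over the boxes gives $\chi^2\lesssim T^{-\tau}\log^LT$.

The squared distance between the two targets is a constant times $\int|\phi_k^0|^2|e^{H_k(t/T)}-1|^2dt\asymp T^{1-2\beta_k}$. Choose $T^\tau=n\log^Ln$ and apply Assouad's lemma with two hypotheses. ∎

### 5.3 Proof of Theorem 3.2

**Lemma 5.2.** *Let $O\subset\mathbb R^L$ be a fixed bounded convex open set. Let $H(x)=i\xi\cdot x+H_0(x)$ with $\xi\in\mathbb R^L$ and $\|H_0\|_{C^J(O)}\lesssim1$. If $\|e^H-1\|_{L^2(O)}\lesssim\delta$, where $n^{-1/2}\le\delta=o(1)$, then*
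$$\sup_O|\partial^\alpha H|\lesssim n^{\epsilon/8}\delta\qquad\text{for }1\le|\alpha|\le K+2 .$$

*Proof.* Fix $B\in C_c^\infty(O)$ with integral one. Then $\int Be^H=1+O(\delta)$, while integration by parts gives $|\xi|\,|\int Be^H|\lesssim1$. Thus $\xi$ is bounded, and $e^{\pm H}$ are bounded in $C^J(O)$.

The Sobolev space of order $K+L+2$ embeds in $C^{K+2}(O)$. Interpolating between the orders $0$ and $J$ gives
$$\|e^H-1\|_{C^{K+2}(O)}\lesssim\delta^{1-(K+L+2)/J}\le n^{\epsilon/8}\delta .$$
Now use $\nabla H=e^{-H}\nabla(e^H-1)$. ∎

*Proof of Theorem 3.2.* Put $\eta=\sqrt{N/n}$, so that $\eta\asymp n^{-\epsilon/4}T^{-\kappa/2}$.

**Step 1: The tournament.** For $|u|\le T$ we have $|\psi(\bar u)|\gtrsim T^{-d}\ge n^{-(1-\epsilon)/2}$. By Lemma 6.3, with probability $1-O(1/n)$,
$$|\hat\psi_1(\bar u)/\psi(\bar u)-1|\le1/2\qquad\text{for }|u|\le T .\tag{5.2}$$
Condition on a first half-sample that satisfies (5.2).

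We first show that $\mathbb EZ_{\theta,\vartheta}(Y)^2\lesssim1$. Write
$$Z_{\theta,\vartheta}(y)=\operatorname{Re}\int b(u)\{e^{iu\cdot y}-Q_\theta(u)e^{i\bar u\cdot y}\}\,du,$$
where $\|b\|_2\lesssim1$ by (5.2). Both $Y$ and $v\cdot Y$ have bounded densities, since their characteristic functions are integrable. Plancherel's theorem therefore bounds the second moment of the first term. The second term has the form $\int b_1(t)e^{itv\cdot y}dt$, where $b_1(t)$ is a constant times the integral of $bQ_\theta$ over $\{a_k\cdot u=t\}$. On this slice $|Q_\theta|\lesssim\langle t\rangle^dw$. Lemma 6.1 and the Cauchy–Schwarz inequality give $\|b_1\|_2\lesssim1$, and Plancherel's theorem applies again.

By the inequalities of Chebyshev and Hoeffding, each median in $\Gamma$ is within $O(\eta)$ of the corresponding expectation, except with probability at most $e^{-N/8}$.

A ball of $C^J$ on an interval has $\delta$-entropy $O(\delta^{-1/J})$ in the supremum norm (Kolmogorov and Tikhomirov, 1959). By (A4), this applies to $r_l$ on $[-1,1]$ and on each rescaled dyadic interval. The parameters $\mu_l$ and $\mathbb EX_l$ add $O(\log n)$. Hence $\log|\mathcal N|\lesssim n^{1/(2J)}\log n=o(N)$. So, with probability $1-O(1/n)$, all the medians are accurate simultaneously. We work on this event.

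The expectation of $Z_{\theta,\vartheta}(Y)$ is
$$z(\theta,\vartheta)=\frac1{\|Q_\vartheta-Q_\theta\|_*}\operatorname{Re}\int_{|u|\le T}\overline{\hat\psi_1(\bar u)}\,\psi(\bar u)\,\overline{(Q_\vartheta-Q_\theta)}\,(Q_h-Q_\theta)\,du .$$
Let $\theta_0\in\mathcal N$ approximate $h$. Then $\|Q_{\theta_0}-Q_h\|_*\lesssim n^{-1/2}$, and hence $\Gamma(\hat h)\le\Gamma(\theta_0)\lesssim\eta$. By (5.2), $\operatorname{Re}\{\overline{\hat\psi_1}\psi\}\ge|\psi|^2/2$ at $\bar u$, so
$$z(\hat h,\theta_0)\ge c\,\|Q_{\theta_0}-Q_{\hat h}\|_*-O(\eta).$$
Both terms of $\Gamma$ are nonnegative. Thus $\|Q_{\hat h}-Q_h\|_*\lesssim\eta$, and the nuisance means are recovered within $O(\eta)$.

Define
$$g_l=\hat h_l-h_l\quad(l\ne k),\qquad g_k(t)=-\sum_{l\ne k}g_l(t\,a_l\cdot v),\qquad G(u)=\sum_{l=1}^Kg_l(a_l\cdot u).$$
Then $Q_{\hat h}=Q_he^G$, and we have shown that
$$\int_{|u|\le T}w^2|e^G-1|^2du\lesssim\eta^2,\qquad g_l(0)=0,\qquad|g_l'(0)|\lesssim\eta .\tag{5.3}$$
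By (A4), every $g_l$, including $g_k$, has the form
$$g_l(t)=i\tilde\mu_lt+\tilde r_l(t),\qquad \tilde\mu_l\in\mathbb R,\qquad|\tilde r_l^{(j)}(t)|\lesssim\langle t\rangle^{-j}\quad(0\le j\le J).\tag{5.4}$$

**Step 2: Low frequencies.** Apply Lemma 5.2 to $G$ on a fixed ball, with $\delta=\eta$. We have $q_l(\partial)G(u)=g_l''(a_l\cdot u)$. Together with the initial values in (5.3), this shows that on every fixed bounded interval
$$|g_l^{(m)}|\lesssim T^{-\kappa/2},\qquad0\le m\le K+2 .\tag{5.5}$$

**Step 3: Relations.** Let $\mathcal R$ be the set of relations of order at most two and cost at most $\kappa$. It determines $k$. Take $\rho\in\mathcal R$, with flat $F$, class $P$ and $|\alpha|=j$.

Let $U\subset F$ be a ball around $x_F$, of radius at most $1/4$, on which the forms $a_l$, $l\in S(F)$, are bounded away from zero. Let $V$ be the ball of radius $1/2$ around the origin of $F^\perp$. For $1\le t\le T$, consider $H(x,y)=G(tx+y)$ on $U\times V$.

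On this set $\langle a_l\cdot(tx+y)\rangle\asymp t$ for $l\in S(F)$, and the remaining terms of $G$ do not depend on $x$. By (5.4), $H$ has the form required in Lemma 5.2. Also $w(tx+y)\asymp t^{-\beta(F)}$, so (5.3) gives
$$\|e^H-1\|_{L^2(U\times V)}\lesssim\delta:=\eta\,t^{\beta(F)-\dim F/2}\le\eta\,t^{\kappa/2-j}=o(1).$$

Choose $\xi_1,\dots,\xi_K\in F$ such that $a_l\cdot\xi_m=c_l$ for all $l\in P$ and all $m$, and such that every other class is annihilated by some $\xi_m$. This is possible because different classes are not proportional on $F$. Then
$$\partial_{\xi_1}\cdots\partial_{\xi_K}\partial^\alpha G(tx_F)=\sum_{l\in P}c_l^Ka_l^\alpha g_l^{(K+j)}(c_lt)=(\rho g)^{(K+j)}(t).$$
Each derivative along $F$ gains a factor $1/t$ when written in terms of $H$. By Lemma 5.2, the left-hand side is $O(t^{-K}n^{\epsilon/8}\delta)$.

Fix a non-integer $s'\in(s,\beta_k)$. Since $\beta_k\le d\le\kappa/2$, we have proved the case $m=K+j$ of
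$$|(\rho g)^{(m)}(t)|\lesssim T^{-s'}t^{s'-m},\qquad1\le t\le T .\tag{5.6}$$
The smaller values of $m$ follow by downward induction:

* If $m>s'$, then $m\ge2$, and (5.4) gives $|(\rho g)^{(m)}(T)|\lesssim T^{-m}$. Integrate the bound for $m+1$ from $t$ to $T$.
* If $m<s'$, integrate the bound for $m+1$ from $1$ to $t$ and use (5.5).

The case $m=0$ of (5.6), together with (5.5), gives $\Delta_T(g)\lesssim1$.

**Step 4: The risk.** For every sample, $\hat\phi(t)=\phi_k(t)e^{g_k(t)}\hat\psi_1(tv)/\psi(tv)$ and $\operatorname{Re}g_k$ is bounded. Hence
$$|\hat\phi(t)-\phi_k(t)|\lesssim\langle t\rangle^{-\beta_k}\min\{1,|g_k(t)|\}+\langle t\rangle^{d-\beta_k}|\hat\psi_1(tv)-\psi(tv)| .$$
On the event considered above, Lemma 2.1 bounds the integrated square of the first term by $O(T^{1-2\beta_k})$. The complement contributes $O(1/n)$ to the risk. The second term contributes $O(T^{2d+1-2\beta_k}/n)$, and the frequencies $|t|>T$ contribute $O(T^{1-2\beta_k})$. Since $T^{2d}\le n$, the total is $O(T^{1-2\beta_k})$. ∎

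### 5.4 Proof of Theorem 3.3

Let $\Omega$ be the event of Lemma 6.3. We claim that for $\rho\in\mathcal R$ and $1\le t\le T$,
$$\mathbb E\big[|\hat\rho(t)-\rho h(t)|^21_\Omega\big]\lesssim t^{\bar\kappa}/n .\tag{5.7}$$

Let $F$ be the line of $\rho$ and put $b=\beta(F)$. For $|\gamma|\le2$ define
$$\xi_\gamma(x)=\frac{(\partial^\gamma\hat\psi-\partial^\gamma\psi)(x\,x_F)}{\psi(x\,x_F)} .$$
The moment bound in (A3) gives $\mathbb E|\xi_\gamma(x)|^4\lesssim\langle x\rangle^{4b}/n^2$. Since $2b\le\bar\kappa$ and $c_0$ is small, $|\xi_0|\le1/2$ on $[0,T]$ whenever $\Omega$ holds. For order zero the error is $\log(1+\xi_0(t))$, and (5.7) follows.

Let $j\in\{1,2\}$, so that $2b+2j-1\le\bar\kappa$. By (A3), $|\partial^\gamma\psi|\lesssim|\psi|$ for $|\gamma|\le4$. Expanding the quotients gives, on $\Omega$,
$$(\partial^\alpha\log\hat\psi-\partial^\alpha\log\psi)(x\,x_F)=\sum_{|\gamma|\le2}B_\gamma(x)\xi_\gamma(x)+O\Big(\sum_{|\gamma|\le2}|\xi_\gamma(x)|^2\Big),$$
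with bounded deterministic functions $B_\gamma$. For any bounded, compactly supported $\varphi$, Young's inequality gives
$$\mathbb E\Big|\int\varphi(x)Y^\gamma e^{ix\,x_F\cdot Y}dx\Big|^2\le\|\varphi\|_2^2\int|\partial^{2\gamma}\psi(x\,x_F)|\,dx\lesssim\|\varphi\|_2^2 .$$

So the linear terms contribute $O(t^{2b+2j-1}/n)$ to the mean squared error in (2.1). The remainder contributes $O(t^{4b+2j}/n^2)$, which is no larger because $T^{2b+1}\le n$. Estimating $p_\rho$ contributes $O(t^{2j}/n)$. This proves (5.7). The same expansion gives $\mathbb E[|\check h_k-h_k|^21_\Omega]\lesssim1/n$ on $[0,t_0]$.

Since $2s<\bar\kappa$, we obtain $\mathbb E[\hat\Delta(h)^21_\Omega]\lesssim T^{\bar\kappa}/n\lesssim1$. The true $h$ is feasible, so $g=\tilde h-h$ satisfies $\Delta_T(g)\le2\hat\Delta(h)+1$. Moreover,
$$|e^{\tilde h_k(t)}-\phi_k(t)|\lesssim\langle t\rangle^{-\beta_k}\min\{1,|g_k(t)|\}.$$
Lemma 2.1 with $M'=2M$ bounds the risk by $O(T^{1-2\beta_k}+1/n)$. ∎

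### 5.5 Proof of Theorem 3.4

Let $l\in S(F)$. Then $F$ contains a line $F_0$ with $l\in S(F_0)$. This line is cut out of $F$ by hyperplanes with indices in $S(F)\setminus S(F_0)$. At least $\dim F-1$ of them are needed, so
$$\beta(F)\ge\beta(F_0)+(\dim F-1)\min_m\beta_m .\tag{5.8}$$

**Case I.** Let $I$ be the union of the sets $S(F)$ over all lines with $\beta(F)<d$. Such lines have $\beta(F)\le d-\beta$. Their relations of order two therefore determine every $l\in I$ at a cost below $2d$.

Suppose $S(F)\not\subset I$. If $\dim F\ge2$, then by (5.8) its relations cost at least $2d+5(\dim F-1)-\dim F\ge2d+3$. The same bound holds for a line with $\beta(F)>d$.

Hence, for thresholds $c\in[2d,2d+3)$, the spans in the definitions of $\tau$ and $\bar\kappa$ coincide. They are generated by the unit vectors indexed by $I$ and by relations on the lines with $\beta(F)=d$: those of order zero and, if $c\ge2d+1$, those of order one. Since $\bar\kappa\le2d+3$, the assertion follows.

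**Case II.** Almost every $A$ satisfies (A1) and has nonzero maximal minors $A_B$, $|B|=L$. The lines are then indexed by the sets $I$ of size $L-1$, with $S(F)=I^c$. Thus $d=\beta(K-L+1)$, and it suffices to show that the relations of order zero on lines have full rank for both signs.

At $z=0$, the vectors $\rho^+$ are the indicators of all sets of size $K-L+1$. These span $\mathbb R^K$.

Up to a common factor, the vector $\rho^-$ belonging to $I$ has entries $\pm|A_{I\cup\{l\}}|^z$ for $l\notin I$. The minors are pairwise non-proportional irreducible polynomials in the entries of $A$. So, for almost every $A$, the numbers $|A_B|$ are multiplicatively independent, and the functions $|A_B|^z$ are algebraically independent. It is therefore enough to obtain full rank after substituting arbitrary numbers for these functions.

Take a family of $L$-sets that covers $\{1,\dots,K\}$ and in which any two sets share at most $L-2$ elements. Substitute $1$ for its members and $0$ for all other sets. For a member $B$ and $l\in B$, the row $I=B\setminus\{l\}$ becomes the $l$-th unit vector up to sign.

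Such a family exists. The assumptions force $L\geq3$. If $K-L$ is even, fix a core of $L-2$ indices, divide the others into pairs, and join each pair to the core. If $K-L$ is odd, do this for $\{1,\dots,K-1\}$. Then add one set consisting of $K$, of $L-3$ core indices, and of one index from each of two different pairs.

**Case III.** The vectors $(a_l\cdot u)_l$ are the flows that are conserved at the inner nodes. Lines correspond to flows of minimal support, that is, to paths between terminals, and $|c_l|$ is constant along each such path. Below, "path" always means a path between terminals. Every edge is the only common edge of two paths. The product of the two corresponding linear forms gives $q_l$, so (A1) holds.

*Upper bound.* The columns on a path are linearly independent. Indeed, a vector in $\ker A$ consists of the increments of a potential on the nodes that vanishes at the terminals. Every inner node of a path is joined to a terminal by edges off the path. So, if the vector is supported on the path, the potential vanishes. Consequently the relations of order one on a path of weight $b$ determine all its edges, at cost $2b+1$.

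If $b_x=d$ or $b_y=d$, this gives the asserted bound on $\bar\kappa$. Otherwise $b_x,b_y<d$. Take a lightest path through $k$. If $x$ is an inner node, the arm of this path at $x$ is a lightest route from $x$ to a terminal that avoids $k$. A path of weight $b_x$ through $x$ avoids $k$, and one of its two arms can be replaced by this route without increasing the weight. So the edges of the route are determined at cost $2b_x+1$. The same holds at $y$. The relation of order zero on the original path then determines $k$. Thus $\bar\kappa\le\max\{2d,2b_x+1,2b_y+1\}$.

*Lower bound.* Let $x$ be an inner endpoint of $k$. Let $\Lambda$ equal $1$ on the edge from $x$ towards the root, $-1$ on the other edges at $x$, and $0$ elsewhere. Then $A\Lambda=0$ and $\Lambda_k\neq0$.

Suppose $S(F)$ contains an edge at $x$. By (5.8) and $\beta_l\ge3/2$, a relation on $F$ costs at least $2b_x+1$, unless $F$ is a line and the order is zero. In that remaining case, $\rho^-\cdot\Lambda$ is a multiple of $x_F\cdot A\Lambda=0$. So $\Lambda$ annihilates $\rho^-$ for every relation of cost below $2b_x+1$, and $\tau\ge2b_x+1$. Together with $2d\le\kappa\le\bar\kappa$, this completes the proof. ∎

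## 6 Appendix

**Lemma 6.1.** *The function $w$ is integrable, and $\int_{\{a_k\cdot u=t\}}w^2\lesssim\langle t\rangle^{-2d}$.*

*Proof.* Let $a_k\cdot u=t$. For a small $c>0$ depending only on $A$, the vector $a_k$ is not in the span of the columns with $|a_l\cdot u|<c|t|$. Enlarge this set of columns to a maximal one whose span does not contain $a_k$. The enlarged set spans a hyperplane, and its complement is $S(F)$ for a line $F$ with $k\in S(F)$. Therefore
$$w(u)\lesssim\langle t\rangle^{-d}\sum_I\prod_{l\in I}\langle a_l\cdot u\rangle^{-\beta_l},$$
where $I$ runs over the sets that complete $a_k$ to a basis. Both assertions follow by integration. ∎

**Lemma 6.2.** *Let $\Phi$ be smooth on $\mathbb R^L$, and let it be bounded together with each of its derivatives. Let $0=\nu_1\le\dots\le\nu_{L+1}$ be integers. Suppose that, for each $m$, the derivatives of order less than $\nu_m$ vanish on $\{y_1=\dots=y_{m-1}=0\}$. Then, for $|y_1|\le\dots\le|y_L|$,*
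$$|\Phi(y)|\lesssim\prod_{m=1}^L\min\{1,|y_m|\}^{\nu_{m+1}-\nu_m}.$$

*Proof.* We use induction on $\nu_{L+1}$, the case $\nu_{L+1}=0$ being trivial. Let $m$ be the least index with $\nu_{m+1}\geq1$. If $|y_m|\ge1$, the product equals one. Otherwise write
$$\Phi(y)=\sum_{p\le m}y_p\int_0^1\partial_p\Phi(xy_1,\dots,xy_m,y_{m+1},\dots,y_L)\,dx .$$
The arguments remain ordered, $|y_p|\le|y_m|$, and $\partial_p\Phi$ satisfies the hypothesis with each order $\nu$ replaced by $(\nu-1)_+$. ∎

**Lemma 6.3.** *With probability $1-O(1/n)$, $\sup_{|u|\le n}|\hat\psi(u)-\psi(u)|\lesssim\sqrt{\log n/n}$. The same holds for $\hat\psi_1$.*

*Proof.* Apply Hoeffding's inequality and a union bound on a grid of mesh $1/n$. The Lipschitz constant of $\hat\psi$ is at most the sample mean of $|Y|$. By Chebyshev's inequality, this is bounded with probability $1-O(1/n)$. ∎

## References

Arellano, M. and Bonhomme, S. (2023). Recovering latent variables by matching. *J. Amer. Statist. Assoc.* 118. arXiv:1912.13081.

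Bonhomme, S. and Robin, J.-M. (2010). Generalized non-parametric deconvolution with an application to earnings dynamics. *Rev. Econ. Stud.* 77, 491–533.

Capitao-Miniconi, J., Gassiat, É. and Lehéricy, L. (2024). Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014.

Carroll, R. J. and Hall, P. (1988). Optimal rates of convergence for deconvolving a density. *J. Amer. Statist. Assoc.* 83, 1184–1186.

Chen, A., Cao, J. and Bu, T. (2007). Network tomography: identifiability and Fourier domain estimation. arXiv:0712.3618.

Chen, L. and Zhang, M. (2025). Faster uniform convergence rates for deconvolution estimators from repeated measurements. *Econometric Theory* 41, 1196–1228.

Comte, F. and Kappus, J. (2015). Density deconvolution from repeated measurements without symmetry assumption on the errors. *J. Multivariate Anal.* 140, 31–46. arXiv:1407.3495.

Delaigle, A., Hall, P. and Meister, A. (2008). On deconvolution with repeated measurements. *Ann. Statist.* 36, 665–685.

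Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* 19, 1257–1272.

Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1973). *Characterization Problems in Mathematical Statistics.* Wiley.

Kolmogorov, A. N. and Tikhomirov, V. M. (1959). ε-entropy and ε-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14, 3–86.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. *Pacific J. Math.* 20, 69–76.

Kurisu, D. and Otsu, T. (2022). On the uniform convergence of deconvolution estimators from repeated measurements. *Econometric Theory* 38, 172–193.

Li, T. and Vuong, Q. (1998). Nonparametric estimation of the measurement error model using multiple indicators. *J. Multivariate Anal.* 65, 139–165.

Lugosi, G. and Mendelson, S. (2020). Risk minimization by median-of-means tournaments. *J. Eur. Math. Soc.* 22, 925–965.

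Malgrange, B. (1956). Existence et approximation des solutions des équations aux dérivées partielles et des équations de convolution. *Ann. Inst. Fourier* 6, 271–355.

Székely, G. J. and Rao, C. R. (2000). Identifiability of distributions of independent random variables by linear combinations and moments. *Sankhyā A* 62, 193–202.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.
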